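\documentclass[aps,prl,reprint,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\hN}{\widehat{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A sharp uncertainty principle for entanglement with quantum memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nanda and Wang showed that a pure state cannot be concentrated in two bases whose vectors carry different amounts of entanglement. We strengthen their inequality so that it covers mixed states and observers with a quantum memory. The bound gains a conditional-entropy term, and we find its optimal coefficient for every pair of R\'enyi orders in their theorem. The resulting inequalities are complete: for bases with given tensor-power Schmidt spectra, they determine exactly which entropy rates can occur. The proof works for an arbitrary norm, so it also gives uncertainty principles for multipartite entanglement and for nonstabilizerness. As an application, we bound the free energy reachable by mixed states with weakly entangled eigenvectors.
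\end{abstract}
\maketitle

Entropic uncertainty relations usually measure the incompatibility of two bases by their overlaps~\cite{MU}. Nanda and Wang~\cite{NW} recently showed that a mismatch in entanglement between the basis vectors also forces uncertainty. Their theorem concerns pure states and one bipartition, and they asked whether it extends to mixed states, to several partitions, and to other resources. We obtain all three extensions from one inequality, which also allows a quantum memory.

To see what changes, measure two qubits in the Bell basis or in the computational basis. For the state $|00\rangle$, the two outcome entropies add up to one bit, which matches the gap in entanglement between the bases. For an equal mixture of $|00\rangle$ and $|11\rangle$, they add up to two bits. If instead the qubits share a GHZ state with a third party, that party can predict either outcome. A sharp bound must therefore rise with mixedness and fall with entanglement to a memory. We will see that it does so at different rates.

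All spaces are finite dimensional, and $\log$ is to base $2$. As in Ref.~\cite{NW}, $\rmE_\gamma$ is the entanglement R\'enyi entropy of order $\gamma$, and $\rmE=\rmE_1$. The Shannon, R\'enyi and von Neumann entropies are $\rmH$, $\rmH_\gamma$ and $\rmS$. For $\alpha\in(1,\infty]$ and $\beta\in[1/2,1)$, put
\begin{equation}
a\coloneqq\frac{\alpha}{\alpha-1},\qquad b\coloneqq\frac{\beta}{1-\beta}.
\end{equation}
Each of $a$ and $b$ ranges over $[1,\infty)$. Let $\rho$ be a state of a system $\calH$ and a memory $R$. Measuring $\calH$ in orthonormal bases $\{e_i\}$ and $\{f_j\}$ gives outcomes $X$ and $Y$, with distributions $p$ and $q$. We write $\rmH(X|R)$ and $\rmH(Y|R)$ for the conditional von Neumann entropies after measurement, and $h\coloneqq\rmS(\rho)-\rmS(\rho_R)$ for the conditional entropy before it.

\begin{theorem}\label{thm:main}
Let $\calH$ be bipartite, let $\alpha\in(1,\infty]$ and $\beta\in[1/2,1)$, and set
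\[
\Delta\coloneqq\sum\nolimits_i p_i\,\rmE_\alpha(e_i)-\sum\nolimits_j q_j\,\rmE_\beta(f_j).
\]
Every state $\rho$ on $\calH\otimes R$ satisfies
\begin{multline}\label{eq:main}
a\,\rmH(X|R)+b\,\rmH(Y|R)\\ \geq\Delta+\max\{h,\,(a+b-1)h\}.
\end{multline}
In particular, without a memory,
\begin{equation}\label{eq:mixed}
a\,\rmH(p)+b\,\rmH(q)\geq\Delta+(a+b-1)\,\rmS(\rho).
\end{equation}
\end{theorem}

For pure $\rho$, Eq.~\eqref{eq:mixed} is Theorem~1 of Ref.~\cite{NW}. Concavity extends that theorem to mixed states, but without the term $(a+b-1)\rmS(\rho)$. The three examples above have $\Delta=1$ and $h=0,1,-1$. The last two give equality in Eq.~\eqref{eq:main} for all $\alpha$ and $\beta$, so neither coefficient of $h$ can be improved. Theorem~\ref{thm:region} below proves a stronger form of optimality.

The closest earlier results for mixed states are the relations of Berta \emph{et al.}~\cite{Berta}, Frank and Lieb~\cite{FL}, and Rumin~\cite{Rumin}. Ref.~\cite{NW} observes that they can be applied when $a=b$, by bounding the overlaps with H\"older's inequality. This gives Eq.~\eqref{eq:main} with last term $ah$, either without a memory~\cite{Rumin} or when the R\'enyi entropies are constant on each basis~\cite{Berta}. Our last term exceeds $ah$ by $(a-1)|h|$, and we do not need $a=b$. Rotundo and Schwonnek~\cite{RS} allow unequal weights and an entropy term. Their relation has no memory, and its constant is an operator norm of the overlap matrix. The recent mixed-state relation of Ref.~\cite{SNM} also uses overlaps. Such bounds use information about the bases that ours does not.

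Ref.~\cite{NW} differentiates an interpolation inequality to bound the entanglement of a superposition, a problem going back to Ref.~\cite{LPS}. We keep the idea of differentiating, but apply it to superpositions with matrix coefficients. We control these by row and column factorizations, a standard device of operator space theory~\cite{Pisier}. Related interpolation methods were applied to uncertainty with memory in Ref.~\cite{GJL}.

It is no harder to treat an arbitrary norm $N$ on $\calH$. Let $\|\cdot\|$ be the Hilbert norm and $N^*(y)\coloneqq\max\{|\langle y,x\rangle|:N(x)\leq1\}$ the dual of $N$. An \emph{$N$-curve} is a bounded continuous map $F$ from the strip $0\leq\operatorname{Re}z\leq1$ to $\calH$, analytic in the interior, such that
\[
\|F(\rmi t)\|\leq1,\qquad N(F(1+\rmi t))\leq1\qquad(t\in\mathbb R).
\]
For $s\in[0,1]$, Calder\'on's interpolation norm~\cite{Calderon} is
\[
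N_s(x)\coloneqq\inf\{c>0: x=cF(s)\text{ for an $N$-curve }F\}.
\]
It satisfies $N_0=\|\cdot\|$ and $N_1=N$. We write $N_s^*$ for $(N^*)_s$ and use two standard facts:
\begin{align}
|\langle y,x\rangle|&\leq N^*_s(y)\,N_s(x),\label{eq:pair}\\
(N_s)_\eta&=N_{s\eta}\qquad(0\leq\eta\leq1).\label{eq:reit}
\end{align}
The first is the three-lines lemma applied to $\langle G(\bar z),F(z)\rangle$. The second is the reiteration theorem~\cite[Theorem~4.6.1]{BL}, whose density hypotheses are automatic in finite dimensions. For unit vectors, define
\begin{equation}
\begin{split}
\rmE^N_\alpha(e)&\coloneqq-2a\log N_{1/a}(e),\\
\rmE^N_\beta(f)&\coloneqq2b\log N^*_{1/b}(f).
\end{split}
\end{equation}

\begin{theorem}\label{thm:norm}
For every Hilbert space $\calH$ and every norm $N$ on it, Eq.~\eqref{eq:main} holds with $\rmE^N_\alpha$ and $\rmE^N_\beta$ in place of $\rmE_\alpha$ and $\rmE_\beta$.
\end{theorem}

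The first step is to lift $N$ to the memory. Let $R'$ purify $\rho$, and identify $R\otimes R'$ with the $\dim R\times\dim R'$ matrices under the Hilbert--Schmidt inner product. We consider finite sums $\sum_i x_i\otimes K_iL_i$, where $x_i\in\calH$ and the matrices obey one of the conditions
\begin{align}
\sum\nolimits_i\tr K_iK_i^\dagger&\leq1, & \sum\nolimits_i L_i^\dagger L_i&\leq I;\label{eq:col}\\
\sum\nolimits_i K_iK_i^\dagger&\leq I, & \sum\nolimits_i\tr L_i^\dagger L_i&\leq1.\label{eq:row}
\end{align}
Let $\mathcal U$ be the set of sums obeying Eq.~\eqref{eq:col} with all $N(x_i)\leq1$. Let $\mathcal V$ be the set obeying Eq.~\eqref{eq:row} with all $N^*(x_i)\leq1$. Take $u\in\mathcal U$ and $v\in\mathcal V$, and mark the matrices of $v$ with primes. Writing $\|\cdot\|_r$ for the Schatten norm, Cauchy--Schwarz gives
\begin{align*}
|\langle v,u\rangle|^2&\leq\Bigl(\sum\nolimits_{i,j}\bigl|\tr K_j'^\dagger K_iL_iL_j'^\dagger\bigr|\Bigr)^2\\
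&\leq\sum\nolimits_{i,j}\|K_j'^\dagger K_i\|_2^2\;\sum\nolimits_{i,j}\|L_iL_j'^\dagger\|_2^2\leq1.
\end{align*}
Both sets span $\calH\otimes R\otimes R'$. Hence $\hN(w)\coloneqq\sup_{v\in\mathcal V}|\langle v,w\rangle|$ is a norm, with $\hN\leq1$ on $\mathcal U$ and $\hN^*\leq1$ on $\mathcal V$. In what follows, $|V|\coloneqq(V^\dagger V)^{1/2}$, and powers of $|V|$ are taken on its support.

\begin{lemma}\label{lem:lift}
Let $V_i$ be matrices such that $\sigma\coloneqq\sum_iV_iV_i^\dagger$ and $\tau\coloneqq\sum_iV_i^\dagger V_i$ are invertible and have trace $1$. For $x_i\in\calH$, put
\[
w_\theta\coloneqq\sum\nolimits_i x_i\otimes\sigma^{-\theta/2}\,V_i|V_i|\,\tau^{-(1-\theta)/2}.
\]
Let $s\in(0,1]$.
\begin{enumerate}
\item If all $N_s(x_i)\leq1$, then $\hN_s(w_\theta)\leq1$ for $\theta\in\{0,1-s\}$.
\item If all $N^*_s(x_i)\leq1$, then $\hN^*_s(w_\theta)\leq1$ for $\theta\in\{1,s\}$.
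\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
The matrix coefficients factor as in Eq.~\eqref{eq:col} when $\operatorname{Re}\theta=0$, and as in Eq.~\eqref{eq:row} when $\operatorname{Re}\theta=1$. Replace each $x_i$ by a curve through it. We then get a curve through $w_\theta$ either by keeping $\theta$ fixed or by letting it move with $z$. Appendix~\ref{app:lift} has the details.
\end{proof}

The two choices of $\theta$ are the source of the two coefficients in Eq.~\eqref{eq:main}. Expand the purification of $\rho$ as
\[
\psi=\sum\nolimits_i e_i\otimes V_i=\sum\nolimits_j f_j\otimes W_j .
\]
Both expansions give $\sigma=\rho_R$ and $\tau=\rho_{R'}^{\mathsf T}$. By shrinking $R$ and $R'$, we may take these to be invertible. The post-measurement states on $XR$ and $XR'$ have blocks $V_iV_i^\dagger$ and $(V_i^\dagger V_i)^{\mathsf T}$, so they have the same entropy $S_X\coloneqq-\sum_i\tr|V_i|^2\log|V_i|^2$. Thus
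\[
\rmH(X|R)=S_X-\rmS(\sigma),\quad \rmH(X|R')=S_X-\rmS(\tau),
\]
and these differ by $\rmS(\tau)-\rmS(\sigma)=h$. Define
\begin{equation}
\begin{split}
c_X&\coloneqq\min\{\rmH(X|R),\rmH(X|R')\}\\&=\rmH(X|R)-\max\{h,0\},
\end{split}
\end{equation}
and define $c_Y$ in the same way. Both are nonnegative, and Eq.~\eqref{eq:main} is equivalent to
\begin{equation}\label{eq:sym}
a\,c_X+b\,c_Y+|h|\geq\Delta .
\end{equation}

Each basis now supplies a deformation of $\psi$.

\begin{proposition}\label{prop:e}
There is a smooth path $\psi_\epsilon$, for $0\leq\epsilon\leq1/a$, with $\psi_0=\psi$, $\hN_\epsilon(\psi_\epsilon)\leq1$, and
\[
\tfrac{2}{\ln2}\langle\psi,\dot\psi_0\rangle=\sum\nolimits_ip_i\rmE^N_\alpha(e_i)-\rmH(X|R')-(a-1)c_X.
\]
\end{proposition}

\begin{proof}
Let $s=1/a$, $m_i=N_s(e_i)$ and $\theta\in\{0,1-s\}$. Define
\begin{gather*}
V_i(z)\coloneqq\sigma^{-\theta z/2}\,V_i|V_i|^z\,\tau^{-(1-\theta)z/2},\\
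\Psi(z)\coloneqq\sum\nolimits_i m_i^{-z}e_i\otimes V_i(z).
\end{gather*}
The map $\Psi$ is entire and bounded on the strip, and $\Psi(0)=\psi$. Since the $e_i$ are orthonormal, $\|\Psi(\rmi t)\|=1$.

For fixed $t$, the matrices $\tilde V_i\coloneqq V_i(\rmi t)$ have the same $\sigma$ and $\tau$ as the $V_i$, and
\[
V_i(1+\rmi t)=\sigma^{-\theta/2}\,\tilde V_i|\tilde V_i|\,\tau^{-(1-\theta)/2}.
\]
Lemma~\ref{lem:lift}, with $x_i=m_i^{-1-\rmi t}e_i$, gives $\hN_s(\Psi(1+\rmi t))\leq1$. So $\Psi$ is an $\hN_s$-curve. By Eq.~\eqref{eq:reit}, the path $\psi_\epsilon\coloneqq\Psi(a\epsilon)$ satisfies $\hN_\epsilon(\psi_\epsilon)\leq1$.

Differentiating at $0$ gives
\begin{multline*}
\tfrac{2}{\ln2}\langle\psi,\Psi'(0)\rangle=-2\sum\nolimits_ip_i\log m_i-S_X\\+\theta\,\rmS(\sigma)+(1-\theta)\,\rmS(\tau).
\end{multline*}
After multiplication by $a$, the right side becomes
\[
\sum\nolimits_ip_i\rmE^N_\alpha(e_i)-a\theta\,\rmH(X|R)-a(1-\theta)\,\rmH(X|R').
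\]
Here $a\theta$ is either $0$ or $a-1$. Take $\theta=0$ if $h\geq0$, and $\theta=1-s$ otherwise.
\end{proof}

\begin{proposition}\label{prop:f}
There is a smooth path $\phi_\epsilon$, for $0\leq\epsilon\leq1/b$, with $\phi_0=\psi$, $\hN^*_\epsilon(\phi_\epsilon)\leq1$, and
\[
\tfrac{2}{\ln2}\langle\psi,\dot\phi_0\rangle=-\sum\nolimits_jq_j\rmE^N_\beta(f_j)-\rmH(Y|R)-(b-1)c_Y.
\]
\end{proposition}

\begin{proof}
Let $s=1/b$, $n_j=N^*_s(f_j)$ and $\theta\in\{1,s\}$. Define $W_j(z)$ from $W_j$ as above, and put $\Phi(z)\coloneqq\sum_jn_j^{-z}f_j\otimes W_j(z)$. The second part of Lemma~\ref{lem:lift} shows that $\Phi$ is an $\hN^*_s$-curve. So $\phi_\epsilon\coloneqq\Phi(b\epsilon)$ satisfies $\hN^*_\epsilon(\phi_\epsilon)\leq1$. The same differentiation shows that $\frac{2}{\ln2}\langle\psi,\dot\phi_0\rangle$ equals
\[
-\sum\nolimits_jq_j\rmE^N_\beta(f_j)-b\theta\,\rmH(Y|R)-b(1-\theta)\,\rmH(Y|R').
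\]
Now $b\theta$ is either $b$ or $1$. Take $\theta=s$ if $h\geq0$, and $\theta=1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:norm}]
By Eq.~\eqref{eq:pair}, $\operatorname{Re}\langle\phi_\epsilon,\psi_\epsilon\rangle\leq1$ for small $\epsilon\geq0$, with equality at $\epsilon=0$. The right derivative at $0$ is therefore nonpositive. With $\Delta$ computed from $\rmE^N$, this says
\begin{equation}\label{eq:four}
\Delta\leq\rmH(X|R')+\rmH(Y|R)+(a-1)c_X+(b-1)c_Y .
\end{equation}
For either sign of $h$, we have $\rmH(X|R')+\rmH(Y|R)=c_X+c_Y+|h|$. So Eq.~\eqref{eq:four} is Eq.~\eqref{eq:sym}, which proves Theorem~\ref{thm:norm}.

For Theorem~\ref{thm:main}, let $N(x)$ be the operator norm of the coefficient matrix of $x$. Appendix~\ref{app:norms} shows that $\rmE^N_\alpha\geq\rmE_\alpha$ and $\rmE^N_\beta\leq\rmE_\beta$ for this norm.
\end{proof}

Eq.~\eqref{eq:four} also gives a relation for two separate memories:
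\begin{equation}
a\,\rmH(X|R')+b\,\rmH(Y|R)\geq\Delta .
\end{equation}
By strong subadditivity, this holds for every state on $\calH\otimes R\otimes R'$, pure or not.

\paragraph{Tightness of the bound.} We now show that Theorem~\ref{thm:main} extracts everything that the Schmidt spectra imply at the level of rates. Fix probability vectors $\lambda$ and $\mu$ with positive entries. Call $(x,y,h)\in\mathbb R^3$ \emph{attainable} if for each $n$ there are a bipartite space, two orthonormal bases, a memory and a state such that:
\begin{itemize}
\item each $e_i$ with $p_i>0$ has Schmidt spectrum $\lambda^{\otimes n}$;
\item each $f_j$ with $q_j>0$ has Schmidt spectrum $\mu^{\otimes n}$;
\item $\frac1n\bigl(\rmH(X|R),\rmH(Y|R),\rmS(\rho)-\rmS(\rho_R)\bigr)\to(x,y,h)$.
\end{itemize}
In this discussion, $h$, $c_X=x-\max\{h,0\}$ and $c_Y=y-\max\{h,0\}$ denote rates.

\begin{theorem}\label{thm:region}
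Order the spectra so that $\rmH(\lambda)\geq\rmH(\mu)$. Then $(x,y,h)$ is attainable if and only if $c_X,c_Y\geq0$ and
\begin{equation}\label{eq:region}
a\,c_X+b\,c_Y+|h|\geq\rmH_\alpha(\lambda)-\rmH_\beta(\mu)
\end{equation}
for all $\alpha\in(1,\infty]$ and $\beta\in[1/2,1)$. No memory is needed when $h\geq0$, and pure states suffice when $h=0$.
\end{theorem}

The case $h=0$ shows that the pure-state inequalities of Ref.~\cite{NW} cannot be improved at this level. The construction uses the next lemma. It refines the simplex construction of Ref.~\cite[Lemma~2]{NW} so that the spectrum is prescribed exactly.

\begin{lemma}\label{lem:simplex}
Let $g_u\in A_0\otimes B_0$ be orthonormal vectors, each maximally entangled with Schmidt rank $\ell$. Let $\nu$ be a probability vector in which at least $\ell$ entries equal $w/\ell$, and let $k\geq\max\{2,1/w\}$ be an integer. For large enough $A'$, $A_1$ and $B_1$, the bipartite space $[A'\otimes(A_0\oplus A_1)]\otimes[B_0\oplus B_1]$ contains orthonormal vectors $e_{u,1},\dots,e_{u,k}$, jointly orthonormal over $u$, that have Schmidt spectrum $\nu$ and satisfy
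\[
|0\rangle_{A'}\otimes g_u=k^{-1/2}\sum\nolimits_i e_{u,i}.
\]
\end{lemma}

\begin{proof}
For each $u$, choose unit vectors $s_{u,1},\dots,s_{u,k}\in A'$ forming a regular simplex. They sum to zero and have pairwise inner products $-1/(k-1)$. Place the simplices in subspaces orthogonal to each other and to $|0\rangle$. Let $\chi\in A_1\otimes B_1$ be a unit vector whose Schmidt spectrum is proportional to the remaining entries of $\nu$; if $w=1$, it is not needed. Set
\begin{multline*}
e_{u,i}\coloneqq\bigl(k^{-1/2}|0\rangle+\sqrt{w-1/k}\;s_{u,i}\bigr)\otimes g_u\\+\sqrt{1-w}\;s_{u,i}\otimes\chi .
\end{multline*}
The two terms are orthogonal on each side of the cut, and the first has squared norm $w$. So the spectrum is $\nu$. Vectors with different $u$ are orthogonal, and
\[
\langle e_{u,i},e_{u,i'}\rangle=\tfrac1k+\bigl(1-\tfrac1k\bigr)\langle s_{u,i},s_{u,i'}\rangle=\delta_{ii'}.
\]
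Summing over $i$ gives the stated identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
Necessity follows from Eq.~\eqref{eq:sym} and additivity of the R\'enyi entropies. We prove sufficiency in three steps.

\emph{Step 1: choosing two distributions.} Let $\rmD$ denote relative entropy. Gibbs' inequality gives
\begin{align*}
\rmH_\alpha(\lambda)&=\min\nolimits_Q\,[\rmH(Q)+a\rmD(Q\|\lambda)],\\
\rmH_\beta(\mu)&=\max\nolimits_{Q'}\,[\rmH(Q')-b\rmD(Q'\|\mu)].
\end{align*}
Abbreviate $d=\rmD(Q\|\lambda)$ and $d'=\rmD(Q'\|\mu)$. For $a,b\geq1$, the first bracket is convex in $Q$ and the second is concave in $Q'$. Sion's minimax theorem~\cite{Sion} therefore yields
\begin{align*}
\min_{d\leq c_X}[\rmH(Q)+d]&=\sup_{a\geq1}\,[\rmH_\alpha(\lambda)-(a-1)c_X],\\
\max_{d'\leq c_Y}[\rmH(Q')-d']&=\inf_{b\geq1}\,[\rmH_\beta(\mu)+(b-1)c_Y].
\end{align*}
By Eq.~\eqref{eq:region}, the optimizers satisfy $d\leq c_X$, $d'\leq c_Y$ and
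\begin{equation}\label{eq:gap}
\rmH(Q)-\rmH(Q')\leq(c_X-d)+(c_Y-d')+|h|.
\end{equation}
If the left side is negative, move $(Q,Q')$ along the segment toward $(\lambda,\mu)$ until it vanishes. Convexity of $\rmD$ preserves $d\leq c_X$ and $d'\leq c_Y$, so Eq.~\eqref{eq:gap} still holds. We can thus write $\rmH(Q)-\rmH(Q')=\delta_1+\delta_2+\delta_3$ with
\[
0\leq\delta_1\leq c_X-d,\quad 0\leq\delta_2\leq c_Y-d',\quad 0\leq\delta_3\leq|h|.
\]

Choose $n$-types converging to $Q$, and let $\ell$ be the largest power of $2$ not exceeding the size of the type class. By the method of types~\cite{CT}, $\ell=2^{n\rmH(Q)+o(n)}$, and $\lambda^{\otimes n}$ has $\ell$ equal entries of total weight $w=2^{-nd+o(n)}$. Define $\ell'$ and $w'$ from $Q'$ and $\mu$ in the same way.

\emph{Step 2: flat spectra.} Put $r=|\log(\ell/\ell')|$. Split $r=r_1+r_2+r_3$ into nonnegative integers with $r_j/n\to\delta_j$, and choose integers $m\geq0$ with $m/n\to|h|-\delta_3$. If $h=0$, take $r_3=m=0$.

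Consider the subspace of a bipartite space $A_0\otimes B_0$ consisting of three factors: a fixed maximally entangled state of rank $\min\{\ell,\ell'\}$; $r$ shared pairs, each in $\operatorname{span}\{|00\rangle,|11\rangle\}$; and $m$ qubits held by $A_0$. Each pair has the product basis $\{|00\rangle,|11\rangle\}$ and the mutually unbiased basis $\{(|00\rangle\pm|11\rangle)/\sqrt2\}$. Use one of these on all pairs, and the computational basis on the $m$ qubits. The two choices give bases $\{g_u\}$ and $\{g'_v\}$ of the subspace, which we label so that their vectors are maximally entangled with ranks $\ell$ and $\ell'$ respectively. Call the measurement outcomes $U$ and $U'$.

Prepare $r_1$ pairs in a vector of the basis used for $U'$, and $r_2$ pairs in a vector of the basis used for $U$. Treat the other $r_3$ pairs and the $m$ qubits as $r_3+m$ two-level systems. If $h\geq0$, make each of them maximally mixed. If $h<0$, maximally entangle each with its own memory qubit. The triple $\bigl(\rmH(U|R),\rmH(U'|R),\rmS(\rho)-\rmS(\rho_R)\bigr)$ then equals
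\[
(r_1,r_2,0)+(r_3+m)\cdot\begin{cases}(1,1,1),&h\geq0,\\(0,0,-1),&h<0.\end{cases}
\]

\emph{Step 3: the prescribed spectra.} Apply Lemma~\ref{lem:simplex} to $\{g_u\}$ with $\nu=\lambda^{\otimes n}$ and
\[
k=\bigl\lceil\max\{2,\;1/w,\;2^{n(c_X-\delta_1)}\}\bigr\rceil .
\]
Since $c_X-\delta_1\geq d$, we have $\frac1n\log k\to c_X-\delta_1$. In the same enlarged space, apply the lemma to $\{g'_v\}$ with $\nu=\mu^{\otimes n}$ and the analogous integer $k'$. Complete both families to bases, and put $A'$ in the state $|0\rangle$.

The added basis vectors have probability zero. The outcome $X$ consists of $U$ and an independent uniform label in $\{1,\dots,k\}$, so $\rmH(X|R)=\rmH(U|R)+\log k$. Likewise $\rmH(Y|R)=\rmH(U'|R)+\log k'$. The three rates therefore converge to $(x,y,h)$.
\end{proof}

\paragraph{Other resources and several cuts.} Let $\mathcal F$ be a compact spanning set of unit vectors, regarded as free states, and put $N(x)\coloneqq\max_{\phi\in\mathcal F}|\langle\phi,x\rangle|$. Then $N^*$ is the atomic norm of $\mathcal F$~\cite{Regula}. For fully product states of any number of parties, $\rmE^N_\infty$ is the logarithmic geometric measure of entanglement~\cite{WG}. For stabilizer states, $2^{-\rmE^N_\infty}$ is the stabilizer fidelity and $2^{\rmE^N_{1/2}}$ is the stabilizer extent~\cite{Bravyi}. Theorem~\ref{thm:norm} is thus an uncertainty principle for each of these resources.

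The other orders can be bounded explicitly. Let $\omega$ be a mixture of free states whose support contains $f$. Let $e'$ be a unit vector with $\rmE^N_\infty(e')=\kappa$ and $\|e-e'\|\leq\delta$. Appendix~\ref{app:norms} shows that
\begin{align}
\rmE^N_\beta(f)&\leq b\log\langle f,\omega^{-1/b}f\rangle,\label{eq:freeupper}\\
\rmE^N_\alpha(e)&\geq-2a\log\bigl(2^{-\kappa/2a}+\delta\bigr).\label{eq:freelower}
\end{align}

For three parties $\calH=A\otimes B\otimes C$, there is a closed form involving two cuts at once. Appendix~\ref{app:norms} shows that Theorem~\ref{thm:main} remains true when $\rmE_\gamma$ is replaced by the sandwiched conditional R\'enyi entropy $\widetilde{\rmH}^\uparrow_\gamma(A|C)$~\cite{ML,Beigi}. Trivial $C$ gives back the bipartite statement. The gain is already visible for pure states. Take three systems of dimension $d$. Let the $e_i$ be maximally entangled on $AB$ and the $f_j$ maximally entangled on $AC$, each tensored with a basis of the remaining system. Then $\Delta=2\log d$, whereas no single cut gives more than $\log d$.

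\paragraph{Application to thermal state computations.} Ref.~\cite{NW} constrains weakly entangled trial states for ground state problems. Eq.~\eqref{eq:mixed} does the same at a temperature $T>0$. Let the $e_i$ be the eigenvectors of a Hamiltonian, with energies $\varepsilon_i$. Suppose the trial state $\rho$ has an eigenbasis $\{f_j\}$ with $\sum_jq_j\rmE(f_j)\leq\log D$. A mixture of orthogonal matrix product states of bond dimension $D$ is an example.

Since $\rmH(q)=\rmS(\rho)$, the terms containing $b$ cancel in Eq.~\eqref{eq:mixed}, and we may let $\beta\to1$. For $1<\alpha<\infty$, this gives
\[
\rmS(\rho)\leq\alpha\rmH(p)-(\alpha-1)\Bigl(\sum\nolimits_ip_i\rmE_\alpha(e_i)-\log D\Bigr).
\]
Put $\varepsilon_i'\coloneqq\varepsilon_i+(\alpha-1)T\,[\rmE_\alpha(e_i)-\log D]$. Gibbs' inequality now bounds the free energy of $\rho$:
\begin{equation}\label{eq:free}
\sum\nolimits_ip_i\varepsilon_i-T\,\rmS(\rho)\geq-\alpha T\log\sum\nolimits_i2^{-\varepsilon'_i/\alpha T}.
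\end{equation}
As $\alpha\to1$, the right side tends to the true free energy. Its derivative there is $T(\langle\rmE\rangle_T-\log D-\rmS_T)$, where $\langle\rmE\rangle_T$ is the thermal average of $\rmE(e_i)$ and $\rmS_T$ is the thermal entropy. Hence Eq.~\eqref{eq:free} gives an explicit positive variational error whenever $\langle\rmE\rangle_T>\log D+\rmS_T$. This is a low-temperature condition.

\paragraph{Conclusion and open questions.} A mismatch in entanglement between two bases is paid for by uncertainty in the first, by uncertainty in the second, or by the conditional entropy $|h|$. Eq.~\eqref{eq:sym} gives the exact asymptotic trade-off among the three, and the same inequality holds for any resource described by a norm. Two questions remain:
\begin{enumerate}
\item Does Theorem~\ref{thm:region} persist if every basis vector must have the prescribed spectrum, including those of probability zero?
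\item Is Theorem~\ref{thm:norm} similarly complete for nonstabilizerness or for multipartite entanglement?
\end{enumerate}

\paragraph{Disclosure of AI use.} This paper was derived and written by an AI model. It relies on no numerical computation.

\appendix
\setcounter{secnumdepth}{1}
\onecolumngrid

\section{Proof of Lemma~\ref{lem:lift}}\label{app:lift}

We first show that
\begin{equation}\label{eq:hilb}
\Bigl\|\sum\nolimits_ix_i\otimes K_iL_i\Bigr\|\leq1\quad\text{if all }\|x_i\|\leq1\text{ and either Eq.~\eqref{eq:col} or Eq.~\eqref{eq:row} holds.}
\end{equation}
Under Eq.~\eqref{eq:col}, regard $x_i\otimes K_i$ as a matrix whose rows are indexed by $\calH\otimes R$. The sum is then the product of the block row $[x_i\otimes K_i]_i$ and the block column $[L_i]_i$. The row has Hilbert--Schmidt norm at most $1$, and the column has operator norm at most $1$. This gives the bound. Transposing the matrices exchanges the two conditions, so Eq.~\eqref{eq:row} gives it as well.

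Next, for complex $\theta$, let $Z_i(\theta)\coloneqq\sigma^{-\theta/2}V_i|V_i|\tau^{-(1-\theta)/2}$. Since $V_i|V_i|=|V_i^\dagger|V_i$, we have two factorizations:
\[
Z_i(\theta)=\bigl(\sigma^{-\theta/2}V_i\bigr)\bigl(|V_i|\tau^{-(1-\theta)/2}\bigr)=\bigl(\sigma^{-\theta/2}|V_i^\dagger|\bigr)\bigl(V_i\tau^{-(1-\theta)/2}\bigr).
\]
If $\operatorname{Re}\theta=0$, then $\sigma^{-\theta/2}$ is unitary. The first factorization then has $\sum_i\tr K_iK_i^\dagger=1$ and $\sum_iL_i^\dagger L_i=I$, so it obeys Eq.~\eqref{eq:col}. If $\operatorname{Re}\theta=1$, then $\tau^{-(1-\theta)/2}$ is unitary, and the second factorization obeys Eq.~\eqref{eq:row} in the same way.

For part 1, by scaling and taking a limit we may assume that all $N_s(x_i)<1$. Then there are $N$-curves $F_i$ with $F_i(s)=x_i$. Let $\vartheta(z)$ be either the constant $0$ or the function $1-z$, and put
\[
G(z)\coloneqq\sum\nolimits_iF_i(z)\otimes Z_i(\vartheta(z)).
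\]
This map is bounded and continuous on the strip, and analytic in its interior. On the line $\operatorname{Re}z=0$, we have $\|F_i(z)\|\leq1$ and $\operatorname{Re}\vartheta(z)\in\{0,1\}$, so $\|G(z)\|\leq1$ by Eq.~\eqref{eq:hilb}. On the line $\operatorname{Re}z=1$, we have $N(F_i(z))\leq1$ and $\operatorname{Re}\vartheta(z)=0$, so $G(z)\in\mathcal U$. Thus $G$ is an $\hN$-curve. Its value at $s$ is $w_0$ or $w_{1-s}$, according to the choice of $\vartheta$. This proves part 1.

For part 2, take $N^*$-curves $F_i$, and let $\vartheta(z)$ be either the constant $1$ or the function $z$. On $\operatorname{Re}z=0$, Eq.~\eqref{eq:hilb} applies as before. On $\operatorname{Re}z=1$, we have $\operatorname{Re}\vartheta(z)=1$, so $G(z)\in\mathcal V$. Thus $G$ is an $\hN^*$-curve whose value at $s$ is $w_1$ or $w_s$. \qed

\section{Interpolation norms for specific resources}\label{app:norms}

\paragraph{Bipartite entanglement.} Let $N$ be the operator norm of the coefficient matrix, so that $N^*$ is the trace norm. Let $M=O|M|$ be a polar decomposition. If $\alpha<\infty$ and $\|M\|_{2\alpha}=1$, then
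\begin{equation}\label{eq:schatten}
z\mapsto O|M|^{\alpha(1-z)}
\end{equation}
is an $N$-curve with value $M$ at $z=1/a$. For $\alpha=\infty$, use $N_1=N$. If $\|M\|_{2\beta}=1$, then $z\mapsto O|M|^{\beta(1+z)}$ is an $N^*$-curve with value $M$ at $z=1/b$. Hence $N_{1/a}\leq\|\cdot\|_{2\alpha}$ and $N^*_{1/b}\leq\|\cdot\|_{2\beta}$. For a unit vector with coefficient matrix $M$, we have $\rmE_\alpha=-2a\log\|M\|_{2\alpha}$ and $\rmE_\beta=2b\log\|M\|_{2\beta}$. So $\rmE^N_\alpha\geq\rmE_\alpha$ and $\rmE^N_\beta\leq\rmE_\beta$.

\paragraph{Free states.} Let $N(x)=\max_{\phi\in\mathcal F}|\langle\phi,x\rangle|$, and let $\omega$ be a mixture of free states. Then $\|\omega^{1/2}y\|\leq N(y)$ for all $y$, so $N^*(\omega^{1/2}g)\leq\|g\|$ for all $g$. For a unit vector $g$ in the support of $\omega$, the map $z\mapsto\omega^{z/2}g$ is therefore an $N^*$-curve. Taking $g\propto\omega^{-1/2b}f$ gives $N^*_{1/b}(f)\leq\|\omega^{-1/2b}f\|$, which is Eq.~\eqref{eq:freeupper}.

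For $x\neq0$, the curve $z\mapsto\|x\|^{z-1}N(x)^{-z}x$ shows that $N_s(x)\leq\|x\|^{1-s}N(x)^s$. Since $N\leq\|\cdot\|$, it follows that $N_s(e)\leq N_s(e')+N_s(e-e')\leq2^{-\kappa s/2}+\delta$. Setting $s=1/a$ gives Eq.~\eqref{eq:freelower}.

\paragraph{Three parties.} For $x\in A\otimes B\otimes C$, let $\|x\|_{r,B}$ and $\|x\|_{r,C}$ be the Schatten norms of its coefficient matrices across the cuts $B|AC$ and $C|AB$. For a pure state $e$ and $\alpha>1$, the definition of the sandwiched conditional entropy reads
\[
\widetilde{\rmH}^\uparrow_\alpha(A|C)_e=-2a\log\inf\nolimits_{\omega_C}\|\omega_C^{-1/2a}e\|_{2\alpha,B},
\]
where $\omega_C$ ranges over full-rank states on $C$. With $\omega_B$ and $\omega_C$ ranging over states, define
\[
\mathcal P\coloneqq\{\omega_C^{1/2}u:\|u\|_{\infty,B}\leq1\},\qquad\mathcal Q\coloneqq\{\omega_B^{1/2}v:\|v\|_{\infty,C}\leq1\}.
\]
Since $\omega_B$ and $\omega_C$ commute,
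\[
|\langle\omega_B^{1/2}v,\omega_C^{1/2}u\rangle|\leq\|\omega_C^{1/2}v\|\,\|\omega_B^{1/2}u\|\leq1 .
\]
Both sets span the space. So $N(x)\coloneqq\sup_{y\in\mathcal Q}|\langle y,x\rangle|$ is a norm with $N\leq1$ on $\mathcal P$ and $N^*\leq1$ on $\mathcal Q$.

Fix a full-rank $\omega_C$, and write $e=c\,\omega_C^{1/2a}u$ with $c>0$ and $\|u\|_{2\alpha,B}=1$. If $\alpha=\infty$, then $e/c\in\mathcal P$. Otherwise, let $u(z)$ be the curve of Eq.~\eqref{eq:schatten} for the cut $B|AC$. Then $\omega_C^{z/2}u(z)$ has Hilbert norm $1$ on $\operatorname{Re}z=0$, lies in $\mathcal P$ on $\operatorname{Re}z=1$, and equals $e/c$ at $z=1/a$. In both cases $N_{1/a}(e)\leq c$. Optimizing over $\omega_C$ gives $\rmE^N_\alpha(e)\geq\widetilde{\rmH}^\uparrow_\alpha(A|C)_e$.

Now define $\beta'\in(1,\infty]$ by $1/\beta+1/\beta'=2$, so that $\beta'/(\beta'-1)=b$. The same argument with $B$ and $C$ exchanged gives $\rmE^N_\beta(f)\leq-\widetilde{\rmH}^\uparrow_{\beta'}(A|B)_f$. For pure states, the duality relation of Refs.~\cite{ML,Beigi} states that $-\widetilde{\rmH}^\uparrow_{\beta'}(A|B)=\widetilde{\rmH}^\uparrow_\beta(A|C)$. Theorem~\ref{thm:norm} therefore yields Eq.~\eqref{eq:main} with
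\[
\Delta=\sum\nolimits_ip_i\,\widetilde{\rmH}^\uparrow_\alpha(A|C)_{e_i}-\sum\nolimits_jq_j\,\widetilde{\rmH}^\uparrow_\beta(A|C)_{f_j}.
\]

\end{document}
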